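\documentclass{article}

\title{Faithfulness of highest-weight modules for Iwasawa algebras via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[subsection]

\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{myprop}[mydef]{Proposition}
\newtheorem{Theorem}{Theorem}

\newcommand{\Of}{\mathcal{O}_{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\ug}{U(\mathfrak{g}_{K})}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of Mann's theorem that, in type D, an Iwasawa algebra acts faithfully on every infinite-dimensional affinoid highest-weight module. We show that the matrix coefficients of such a module span a dense subspace of the continuous functions on the group. The same argument works for every split simple Lie algebra and every odd prime.
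\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a finite extension $F$ of $\mathbb{Q}_{p}$, with ring of integers $\Of$. Our coefficient field $K$ is any complete discretely valued extension of $F$; it has valuation ring $R$ and uniformiser $\pi$.

Let $\mathfrak{g}$ be the $\Of$-span of a Chevalley basis of a split simple $F$-Lie algebra, with Cartan subalgebra $\mathfrak{h}$. For an integer $n \geq 0$, let $G$ be the uniform pro-$p$ group with Lie algebra $L_{G} = p^{n+1}\mathfrak{g}$. Its Iwasawa algebras are
\[
RG = \varprojlim_{N} R[G/N] \qquad \text{and} \qquad KG = K \otimes_{R} RG,
\]
where $N$ runs over the open normal subgroups of $G$. These algebras govern the $p$-adic Banach space representations of $G$, see \cite{ST}, and one would like to know their prime ideals.

Highest-weight theory supplies modules whose annihilators can be tested. Put $U_{n} = U(p^{n}\mathfrak{g}_{R})$, let $\widehat{U_{n}}$ be its $\pi$-adic completion, and let
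\[
\Uc = \widehat{U(\mathfrak{g})_{n,K}} = K \otimes_{R} \widehat{U_{n}}
\]
be the affinoid enveloping algebra. The exponential series gives a homomorphism $KG \to \Uc$, recalled in \S\ref{measures}, so $KG$ acts on every $\Uc$-module.

\begin{mydef}
Let $M$ be a highest-weight $\ug$-module whose highest weight $\lambda$ satisfies $\lambda(p^{n}\mathfrak{h}_{R}) \subseteq R$. We call $\widehat{M} = \Uc \otimes_{\ug} M$ an \emph{affinoid highest-weight module}.
\end{mydef}

Ardakov and Wadsley proved that $KG$ acts faithfully when $M$ is a Verma module \cite[Theorem 5.4]{verma}. Their Question B asks whether it does so whenever $\widehat{M}$ is infinite-dimensional. Under restrictions on $p$, Mann confirmed this for generalised Verma modules \cite{gvm}, for type A \cite{thesis} and for type D \cite{typeD}. Chang, Hellsten, Marcos Losada and Novac treated the metaplectic representation in type C \cite{metaplectic}. We answer the question in all types at once.

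\begin{Theorem}
\label{main}
With $p$, $F$, $K$, $n$ and $G$ as above, $KG$ acts faithfully on every affinoid highest-weight module of infinite dimension over $K$.
\end{Theorem}

The main theorem of \cite{typeD} is the case $p \geq 5$, $[K:F] < \infty$ of the following consequence, in which $SO_{2m}$ is the split group.

\begin{Theorem}
\label{mainD}
Let $m \geq 4$ and $n \geq 0$, and let $G$ be the kernel of the reduction map $SO_{2m}(\Of) \to SO_{2m}(\Of/p^{n+1}\Of)$. Then $KG$ acts faithfully on every affinoid highest-weight module of infinite dimension over $K$.
\end{Theorem}

As far as we know, Theorem \ref{main} is new outside types A and D, apart from the special modules mentioned above.

For $F = \mathbb{Q}_{p}$ and $\pi = p$, Mann combines faithfulness with Stanciu's description of the primitive ideals of $\Uc$ \cite{stanciu} to show that the non-zero ideals of $KG$ in type D have finite codimension \cite[Theorem 2]{typeD}. That deduction is a separate argument, which we neither change nor repeat.

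\subsection{Main approach}

The proof in \cite{typeD} starts from the faithfulness of generalised Verma modules. It passes to their simple quotients by means of reflections, translation functors, an induction on the rank, and a theorem from \cite{metaplectic} on abelian subgroups. We use none of these, and no earlier faithfulness result.

Instead we regard $KG$ as a space of measures on $G$. A measure that annihilates $\widehat{M}$ integrates every matrix coefficient of $\widehat{M}$ to zero. So we want to show that these span a dense subspace of the continuous functions on $G$. There are three steps.

\begin{itemize}
\item If $M$ is infinite-dimensional, then some simple root $\alpha$ has $f_{\alpha}^{j}v \neq 0$ for all $j$, where $v$ is the highest-weight vector. These vectors give matrix coefficients $\chi, \chi x, \chi x^{2}, \dots$, where $\chi$ vanishes nowhere and $x$ is a coordinate on $G$. Let $V$ be the closed span of their two-sided translates.

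\item Translates by any open subgroup already span $V$ topologically. A locally constant function is unchanged by small translations, and it follows that $V$ is stable under multiplication by locally constant functions of $x$.

\item The functions that multiply $V$ into itself form a closed translation-invariant algebra. Since $\mathfrak{g}_{F}$ is simple, this algebra separates the points of $G$. By the Stone--Weierstrass theorem it contains every continuous function, and hence so does $V$.
\end{itemize}

The closest earlier argument is in \cite[\S 3]{verma}, which builds on \cite{controller}. There locally constant functions act on distributions, the action commutes with multiplication by $\ug$, and $KG$ is shown to have no non-zero proper left ideal stable under it. Our second step is a version for functions of that commutation property, and our third step plays the part of the statement on ideals. The vectors $f_{\alpha}^{j}v$ are used in \cite[\S 3.7]{typeD} to prove faithfulness over a single root subgroup. What we add is that the functions $\chi x^{j}$ produce a multiplier of the whole of $V$, and that one such multiplier is enough.

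\subsection{Notation}

We write $\mathbb{N}_{0} = \{0,1,2,\dots\}$, and a subscript $F$, $R$ or $K$ on a Lie algebra denotes extension of scalars. The positive roots are $\Phi^{+}$, the simple roots are $\Delta$, and the Chevalley basis is $\{e_{\beta}, f_{\beta} \mid \beta \in \Phi^{+}\} \cup \{h_{\alpha} \mid \alpha \in \Delta\}$. The $\Of$-span of the $f_{\beta}$ is $\mathfrak{n}^{-}$.

The letter $M$ always denotes a highest-weight $\ug$-module, generated by a highest-weight vector $v$ of weight $\lambda$ with $\lambda(p^{n}\mathfrak{h}_{R}) \subseteq R$. Its weight spaces are $M_{\nu}$.

For a profinite space $Y$, we write $C(Y)$ for the Banach algebra of continuous functions $Y \to K$ with the supremum norm.

\section{Background}

Everything in this section is standard.

\subsection{Preliminaries about Lie algebras and uniform groups}

\begin{mylem}
\label{rootlem}
If $M$ is infinite-dimensional, then there is $\alpha \in \Delta$ such that $f_{\alpha}^{j}v \neq 0$ for all $j \in \mathbb{N}_{0}$.
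\end{mylem}

\begin{proof}
Suppose not. Given $\alpha \in \Delta$, let $k$ be maximal with $f_{\alpha}^{k}v \neq 0$. Then
\[
0 = e_{\alpha}f_{\alpha}^{k+1}v = (k+1)(\lambda(h_{\alpha}) - k)f_{\alpha}^{k}v,
\]
so $\lambda(h_{\alpha}) = k$. Thus $\lambda$ is dominant integral, and $f_{\alpha}^{\lambda(h_{\alpha})+1}v = 0$ for all $\alpha \in \Delta$. The quotient of the Verma module by these relations is finite-dimensional, by \cite[Theorems 21.2 and 21.4]{humphreys} applied over an algebraic closure of $K$. So $M$ is finite-dimensional, a contradiction.
\end{proof}

The group $G$ consists of the elements $\exp(X)$ for $X \in L_{G}$, multiplied by the Campbell--Hausdorff formula. It is a torsion-free compact $p$-adic Lie group, and its Lie algebra is $\mathfrak{g}_{F}$ regarded over $\mathbb{Q}_{p}$. For any $\mathbb{Z}_{p}$-basis $X_{1},\dots,X_{r}$ of $L_{G}$, the map $(c_{i}) \mapsto \exp(c_{1}X_{1}) \cdots \exp(c_{r}X_{r})$ is a homeomorphism $\mathbb{Z}_{p}^{r} \to G$ \cite[Theorems 4.9 and 9.8]{DDMS}.

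\begin{mylem}
\label{coordlem}
Let $y_{1},\dots,y_{d}$ be the Chevalley basis, in any order. Then $(t_{i}) \mapsto \exp(t_{1}y_{1}) \cdots \exp(t_{d}y_{d})$ is a homeomorphism $(p^{n+1}\Of)^{d} \to G$.
\end{mylem}

\begin{proof}
Choose a $\mathbb{Z}_{p}$-basis $(\omega_{k})$ of $p^{n+1}\Of$. Apply the statement above to the basis $(\omega_{k}y_{i})$ of $L_{G}$, ordered first by $i$. The factors with a given $i$ commute, and combine to give $\exp(t_{i}y_{i})$.
\end{proof}

\begin{mylem}
\label{normallem}
A closed normal subgroup $N$ of $G$ is either trivial or open.
\end{mylem}

\begin{proof}
A closed subgroup of a $p$-adic Lie group is a Lie subgroup \cite[Chapter III, \S 8.2]{bourbaki}. The Lie algebra $\mathfrak{a}$ of $N$ is an ideal of the $\mathbb{Q}_{p}$-Lie algebra $\mathfrak{g}_{F}$. If $\mathfrak{a} = 0$, then $N$ is finite, and so trivial because $G$ is torsion-free. Otherwise $[\mathfrak{g}_{F},\mathfrak{a}]$ is a non-zero ideal, contained in $\mathfrak{a}$ and stable under multiplication by $F$. By simplicity $\mathfrak{a} = \mathfrak{g}_{F}$, so $N$ is open.
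\end{proof}

\subsection{Completions}

We regard $\Uc$ as a Banach algebra with unit ball $\widehat{U_{n}}$; the subalgebra $\ug$ is dense in it. By the PBW theorem $U_{n}$ is Noetherian. Hence for any finitely generated $U_{n}$-module $\Lambda$, the natural map from $\widehat{U_{n}} \otimes_{U_{n}} \Lambda$ to the $\pi$-adic completion $\widehat{\Lambda}$ is an isomorphism \cite[3.2.3]{berthelot}. This gives the usual description of $\widehat{M}$, as in \cite[\S 2.2]{gvm}.

\begin{mylem}
\label{completionlem}
The module $\widehat{M}$ is a Banach $\Uc$-module containing $M$ as a dense subspace. In particular $\widehat{M} = M$ if $M$ is finite-dimensional. A linear form on $M$ that vanishes on all but one weight space extends to a bounded linear form on $\widehat{M}$.
\end{mylem}

\begin{proof}
Let $\Lambda = U_{n}v$. The PBW theorem and the condition on $\lambda$ give $\Lambda = U(p^{n}\mathfrak{n}^{-}_{R})v$. So $\Lambda = \bigoplus_{\nu} \Lambda_{\nu}$, where $\Lambda_{\nu}$ is a finitely generated, hence free, $R$-module spanning $M_{\nu}$. Now
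\[
\widehat{M} = K \otimes_{R} (\widehat{U_{n}} \otimes_{U_{n}} \Lambda) = K \otimes_{R} \widehat{\Lambda}
\]
is the completion of $M$ for the norm with unit ball $\Lambda$, and $\widehat{U_{n}}$ preserves $\widehat{\Lambda}$. A linear form supported on $M_{\nu}$ is bounded on $\Lambda$, because $\Lambda_{\nu}$ is finitely generated.
\end{proof}

\subsection{Measures and continuous functions}
\label{measures}

For $\mu \in RG$, write $\mu(gN)$ for the coefficient of $gN$ in the image of $\mu$ in $R[G/N]$. A continuous map $\psi$ from $G$ to a $K$-Banach space is uniformly continuous, so it has an integral
\[
\int_{G} \psi \, d\mu = \lim_{N} \sum_{gN \in G/N} \mu(gN)\psi(g),
\]
of norm at most $\sup_{g} \|\psi(g)\|$. We extend this to $\mu \in KG$ by linearity. Integration commutes with bounded linear maps. Taking $\psi$ to be the characteristic function of a coset, we see that $\mu = 0$ if $\int_{G} \psi \, d\mu = 0$ for all $\psi \in C(G)$.

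Every $X \in L_{G}$ lies in $pU_{n}$. As $p$ is odd, the terms $X^{j}/j!$ lie in $U_{n}$ and tend to zero. The exponential series therefore defines a continuous homomorphism $G \to \widehat{U_{n}}^{\times}$, and we use the same letter for $g \in G$ and its image. The homomorphism $KG \to \Uc$ is its continuous extension $\mu \mapsto \int_{G} g \, d\mu(g)$. We will not need to know in advance that this is injective.

Finally, we need the non-archimedean Stone--Weierstrass theorem.

\begin{mythm}[Kaplansky \cite{kaplansky}]
\label{SW}
Let $Y$ be a profinite space. A $K$-subalgebra of $C(Y)$ that contains the constants and separates points is dense. In particular, if $Y$ is a compact subset of $K$, then the polynomials are dense in $C(Y)$.
\end{mythm}

\section{Proving Theorem \ref{main}}

\subsection{Outline}

\begin{mydef}
For $a,b \in G$ and $\psi \in C(G)$, define the translate $\tau_{a,b}\psi$ by $(\tau_{a,b}\psi)(g) = \psi(agb)$. For a subset $S \subseteq C(G)$ and a subgroup $H \leq G$, let $V_{H}(S)$ be the closed $K$-span of $\{\tau_{a,b}s \mid s \in S, \ a,b \in H\}$.

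We call $\psi$ \emph{analytic} if there is a bounded linear form $\ell$ on $\Uc$ such that $\psi(g) = \ell(g)$ for all $g \in G$.
\end{mydef}

Each $\tau_{a,b}$ is an isometric algebra automorphism of $C(G)$, with inverse $\tau_{a^{-1},b^{-1}}$. In \S\ref{coeffsection} we find a geometric progression of analytic functions among the matrix coefficients of $\widehat{M}$. In \S\ref{densitysection} we show that the translates of such a progression span a dense subspace of $C(G)$.

\subsection{Matrix coefficients along a simple root}
\label{coeffsection}

\begin{myprop}
\label{coeffprop}
Suppose $M$ is infinite-dimensional. Then there are bounded linear forms $\ell_{0},\ell_{1},\dots$ on $\widehat{M}$ and functions $\chi, x \in C(G)$ such that $\chi$ vanishes nowhere, $x$ is not locally constant, and
\[
\ell_{j}(gv) = \chi(g)x(g)^{j} \qquad \text{for all } g \in G, \ j \in \mathbb{N}_{0}.
\]
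\end{myprop}

\begin{proof}
Choose $\alpha \in \Delta$ as in Lemma \ref{rootlem}. Every positive root other than $\alpha$ involves a simple root other than $\alpha$. So the only monomial in the $f_{\beta}$ of weight $-j\alpha$ is $f_{\alpha}^{j}$, and $M_{\lambda - j\alpha}$ is one-dimensional with basis $f_{\alpha}^{j}v$. Define $\ell_{j}$ on $M$ by setting $\ell_{j}(f_{\alpha}^{j}v) = j!$ and $\ell_{j} = 0$ on the other weight spaces. It extends to $\widehat{M}$ by Lemma \ref{completionlem}.

Order the Chevalley basis with $f_{\alpha}$ first, then the other $f_{\beta}$, then the basis of $\mathfrak{h}$, and then the $e_{\beta}$. By Lemma \ref{coordlem}, each $g \in G$ factors uniquely as
\[
g = \exp(x(g)f_{\alpha}) \cdot \prod_{\beta \in \Phi^{+} \setminus \{\alpha\}} \exp(t_{\beta}f_{\beta}) \cdot \exp(h) \cdot \prod_{\beta \in \Phi^{+}} \exp(u_{\beta}e_{\beta}),
\]
where $x(g), t_{\beta}, u_{\beta} \in p^{n+1}\Of$ and $h \in p^{n+1}\mathfrak{h}$ depend continuously on $g$. Since $x(\exp(tf_{\alpha})) = t$, the function $x$ is not locally constant.

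The last product fixes $v$. Also $\lambda(h) \in pR$, so $\exp(h)$ multiplies $v$ by the unit $\chi(g) := \exp(\lambda(h))$, which is continuous in $g$. Expanding the remaining exponentials expresses $gv$ as a convergent sum of weight vectors. The only term of weight $\lambda - j\alpha$ is $\chi(g)x(g)^{j}f_{\alpha}^{j}v/j!$, and applying $\ell_{j}$ gives the formula.
\end{proof}

\subsection{A density criterion}
\label{densitysection}

\begin{myprop}
\label{densityprop}
Let $\chi, x \in C(G)$, where $\chi$ vanishes nowhere and $x$ is not locally constant. Suppose that every element of $S = \{\chi x^{j} \mid j \in \mathbb{N}_{0}\}$ is analytic. Then $V_{G}(S) = C(G)$.
\end{myprop}

Analyticity enters only through the following lemma.

\begin{mylem}
\label{openlem}
If $S$ is a set of analytic functions and $H$ is an open subgroup of $G$, then $V_{H}(S) = V_{G}(S)$.
\end{mylem}

\begin{proof}
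We first check that $H$ spans a dense subspace of $\Uc$; compare \cite[Lemma 2.5.6]{thesis}. The closed span of $H$ is a subalgebra. If $X \in L_{G}$, then $\exp(p^{k}X) \in H$ for large $k$, and
\[
\frac{\exp(p^{k}X) - 1}{p^{k}} - X = \sum_{j \geq 2} p^{k(j-1)}\frac{X^{j}}{j!} \in p^{k}\widehat{U_{n}}.
\]
So this subalgebra contains $L_{G}$. It therefore contains $\ug$, and equals $\Uc$.

Now let $s \in S$ be given by the bounded linear form $\ell$. The map
\[
\Uc \times \Uc \to C(G), \qquad (a,b) \mapsto \big(g \mapsto \ell(agb)\big)
\]
is bilinear, and it is bounded because $G$ maps into the unit ball of $\Uc$. It sends $H \times H$ into the closed subspace $V_{H}(S)$, so its whole image lies in $V_{H}(S)$. In particular $\tau_{a,b}s \in V_{H}(S)$ for all $a,b \in G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{densityprop}]
Put $V = V_{G}(S)$, and consider its algebra of multipliers
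\[
A = \{\theta \in C(G) \mid \theta V \subseteq V\}.
\]
Since $V$ is closed and translation-invariant, $A$ is a closed, translation-invariant subalgebra of $C(G)$. It contains the constants.

\bigskip

\noindent \emph{Claim 1:} $x \in A$.

\medskip

\noindent Let $\phi$ be a locally constant $K$-valued function on the compact set $x(G) \subseteq K$, and put $\theta = \phi \circ x$. By Theorem \ref{SW}, $\theta$ is a uniform limit of polynomials in $x$. The span of $S$ is stable under multiplication by $x$, so
\[
\theta s \in V \qquad \text{for all } s \in S.
\]
As $\theta$ is locally constant, it factors through $G/H$ for some open normal subgroup $H$. For $a,b \in H$ we then have $\tau_{a,b}\theta = \theta$, and so
\[
\theta \cdot \tau_{a,b}s = \tau_{a,b}(\theta s) \in V \qquad \text{for all } s \in S.
\]
Thus $\theta V_{H}(S) \subseteq V$. But $V_{H}(S) = V$ by Lemma \ref{openlem}, so $\theta \in A$. The inclusion $x(G) \to K$ is a uniform limit of locally constant functions $\phi$, and $A$ is closed, so $x \in A$.

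\bigskip

\noindent \emph{Claim 2:} the translates of $x$ separate the points of $G$.

\medskip

\noindent The set
\[
N = \{g \in G \mid x(agb) = x(ab) \text{ for all } a,b \in G\}
\]
is the kernel of the action of $G$ by right translation on the set of translates of $x$. It is therefore a normal subgroup, and it is closed because $x$ is continuous. The function $x$ is constant on each coset of $N$ but is not locally constant, so $N$ is not open. By Lemma \ref{normallem}, $N$ is trivial. Now suppose $x(agb) = x(ag'b)$ for all $a,b \in G$. Replacing $a$ by $ag^{-1}$ gives $g^{-1}g' \in N$, so $g = g'$.

\bigskip

By the two claims, $A$ separates points. Since $A$ is closed, Theorem \ref{SW} gives $A = C(G)$. So $V$ is an ideal of $C(G)$. It contains the unit $\chi$, and hence $V = C(G)$.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\widehat{M}$ is infinite-dimensional. Then so is $M$, by Lemma \ref{completionlem}. Take $\ell_{j}$, $\chi$ and $x$ from Proposition \ref{coeffprop}, and let $S = \{\chi x^{j} \mid j \in \mathbb{N}_{0}\}$. The function $\chi x^{j}$ is analytic, since it comes from the bounded linear form $u \mapsto \ell_{j}(uv)$ on $\Uc$. So $V_{G}(S) = C(G)$ by Proposition \ref{densityprop}.

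Let $\mu \in KG$ annihilate $\widehat{M}$. For all $a,b \in G$ and $j \in \mathbb{N}_{0}$,
\[
\int_{G} \tau_{a,b}(\chi x^{j}) \, d\mu = \int_{G} \ell_{j}(agbv) \, d\mu(g) = \ell_{j}(a\mu bv) = 0.
\]
Integration against $\mu$ is a bounded linear form, so it vanishes on $V_{G}(S) = C(G)$. Hence $\mu = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainD}]
Since $p$ is odd, $\mathfrak{g} = \mathfrak{so}_{2m}(\Of)$ is the span of a Chevalley basis of the split simple Lie algebra of type $D_{m}$. The matrix exponential and logarithm identify $G$ with the uniform group whose Lie algebra is $p^{n+1}\mathfrak{g}$. So Theorem \ref{main} applies.
\end{proof}

\end{document}
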